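\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Deadlock-Free Logical Servers for\\ Instrument Control with TACO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a modular control system such as TACO at the FRM-II, logical servers are clients of other servers. A server keeps a thread occupied while it waits for a nested call, so free placement of devices can lead to deadlock. We determine exactly how many threads are needed to prevent this. If server $X$ has $T_X$ threads, all commands can be completed, without unrelated commands holding each other up, if and only if $\sum_X 2^{-T_X}<1$. For $n$ equal servers, $m$ simultaneous commands and call depth $d$, the minimum is $\min\{d,\,1+\lfloor\log_2\min(m,n)\rfloor\}$ threads. The known annotation protocols need a number linear in $d$. Our protocol does not have to know the call graph, and it sends at most four control messages per blocked call. Without control messages, $m$ threads can be necessary.
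\end{abstract}

\section{Introduction}

The servers of an instrument fall into two groups. Low level servers talk to the hardware. Logical servers build complex devices, such as an axis, from the devices of other servers. Kr\"uger and Neuhaus \cite{KN} describe both groups for the TACO system at the FRM-II, along with client classes that wrap the remote calls. Their aim is that any number of components can be combined, wherever they are located.

The client classes protect a call against wrong types and wrong devices, but they do not make sure that it returns. Suppose that server $A$ exports an axis whose encoder is on $B$, and that $B$ exports an axis whose encoder is on $A$. If each server handles one call at a time and both axes are read at once, each waits for the other. The device hierarchy has no cycle here. The placement alone causes the deadlock, and additional threads only postpone it unless they are handed out with care.

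We give an extension of the client classes and servers that makes every placement safe, and we prove that it uses the smallest possible thread pools. The results are theoretical. No implementation or measurement is reported.

\section{Servers and threads}

There are $n$ servers. Server $X$ has $T_X\ge1$ worker threads and a dispatcher, which handles messages and never blocks. Messages arrive after finite delays, in any order.

A \emph{job} is one user command together with all the calls it causes. Jobs have distinct, totally ordered identifiers. A job begins with a \emph{request} to any server, called its \emph{home}. A request under execution is a \emph{frame}. A frame computes, may repeatedly send a request to any server and wait for the reply, and finally returns. It waits for nothing else.

The frames of a job form a stack, with at most one pending request on top. The \emph{depth} counts the frames and this request. The job is \emph{running} while its top frame computes, and it is \emph{completed} when its first frame returns. A running job may also \emph{stop} for ever, for instance because a motor has jammed.

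Every job makes finitely many calls. They are not known in advance, since a logical device hides its internals and may choose its calls from the data it reads.

A job holds one thread on each server where it has a frame. A call that comes back to such a server is executed by that thread, as in the treatment of recursion deadlock in \cite{BW}. Any other request waits until the \emph{scheduler} admits it to a free thread. The thread is released when the resulting frame returns. Threads are never taken away, and jobs are never aborted, because a hardware action cannot in general be undone.

\section{Software requirements}

We ask two things of a scheduler:
\begin{itemize}
\item neither deadlock nor starvation may occur;
\item a slow or stopped job must not hold up an unrelated part of the instrument.
\end{itemize}
One definition covers both. A set $H$ of servers is \emph{closed} from time $t$ on if every job that has a frame or request in $H$ after $t$ has all its frames and requests in $H$ after $t$. These are the \emph{jobs of $H$}. A scheduler is \emph{independent} if all jobs of a closed set are completed whenever none of them stops. Taking all servers for $H$ gives the first requirement.

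\begin{theorem}\label{main}
Let at most $m$ jobs be in progress at any time, $1\le m\le\infty$.
\begin{enumerate}
\item[(a)] An independent scheduler exists if and only if
\begin{equation}\label{kraft}
\sum_{X\in U}2^{-T_X}<1\quad\text{for every set $U$ of at most $m$ servers.}
\end{equation}
\item[(b)] If every server has $T$ threads and the depth is at most $d$, an independent scheduler exists if and only if
\[
T\ge\min\{d,\;1+\lfloor\log_2\min(m,n)\rfloor\}.
\]
\end{enumerate}
The conditions are necessary even for a central scheduler with unlimited communication. They are sufficient for the distributed protocol of Section~\ref{protocol}, which sends at most four control messages per request that is not admitted on arrival.
\end{theorem}

Condition (\ref{kraft}) is a strict form of Kraft's inequality for the word lengths of a prefix code \cite{Kraft}.

\subsection{Annotations -- the existing solution}

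Reserving one thread for each depth gives an independent scheduler with $d$ threads. This is the analogue of the buffer classes used in packet networks \cite{MS}. The best refinements known to us are the protocols of S\'anchez, Sipma, Manna, Gill and Subramonian \cite{S05,S06a,S06b,S07}. They send no control messages, and the protocol in \cite{S06b} also prevents starvation. They assume a known call graph, in which every node on server $X$ carries an annotation from $\{0,\dots,T_X-1\}$. Their guarantee requires an \emph{acyclic} annotation. In particular, the call graph must remain acyclic when nodes with the same server and annotation are merged.

This is expensive under free placement. A topological order of the merged graph gives a word that has at most $T_X$ letters $X$ and contains every call path as a subsequence. Suppose that all paths through $d\le n$ distinct servers can occur. Choose the letter whose first occurrence is latest, then the remaining letter whose next occurrence is latest, and so on. This shows that
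\[
\sum_X T_X\ \ge\ n+(n-1)+\dots+(n-d+1)\ \ge\ n\,\frac{d+1}{2}.
\]
For $d=n$ these protocols thus need at least $(n+1)/2$ threads per server on average, where Theorem~\ref{main} needs $1+\lfloor\log_2 n\rfloor$.

Other remedies do not meet our requirements. Reserving all servers in a fixed order needs the route of the job in advance. A spare thread guarded by one global token, in the manner of \cite{Disha}, makes unrelated jobs wait for each other. The buffer savings of \cite{AKP} depend on choosing the routes, and the deadlock resolution of \cite{JS} depends on packets freeing their buffers as they advance. Automatic synthesis of local controllers for systems with locks is undecidable in general \cite{GMMW}.

\subsection{Extension of the client classes}\label{protocol}

A request normally competes for only one thread of a server. A blocked job gains access to a further thread when another job of equal standing is waiting for it and agrees to stay where it is. This combines three known ideas: a waiting job strengthens its blocker, as in priority inheritance \cite{SRL}; two equal ranks produce the next rank, as in \cite{GHS}; and capacity is opened only in response to blocking, as in \cite{Parks}.

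The threads of $X$ are numbered $1,\dots,T_X$, and each has a first-in first-out queue. Thread $T_X$ is the \emph{base thread}. A \emph{tenure} is one period during which a job holds a thread. It is named by the server, the thread number and a counter.

Every request and frame has a \emph{level}. The first request of a job has level $\infty$, and every other request is sent with the level of its frame. The client class adds to each request its level, the identifier and home of the job, the list of the job's current tenures, and a serial number. Replies carry the serial number back, so that it increases throughout the job. Each dispatcher applies the following rules, atomically, whenever it can.

\begin{description}
\item[Admission.] If the job already holds a thread at $X$, the request is executed at once, and the frame keeps its level. Otherwise a request of level $\ell$ joins the queue of thread $\min(\ell,T_X)$. When thread $j$ is free, the first request in its queue is admitted, and the frame gets level $j$.

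\item[Offer.] Suppose that job $c$ holds thread $j$ and that no offer has been made in this tenure. If the queue of the thread contains a request of level exactly $j$ from a job $p<c$, one such request is marked as \emph{pledged}. An \emph{offer} naming the tenure is sent to the home of $c$. The mark is removed when the tenure ends.

\item[Forwarding.] If a request is not admitted on arrival, a \emph{notice} with its serial number and tenure list is sent to the home of its job. The home stores the job's offers and the notice with the largest serial number. Whenever it stores something new, it sends the offers that match this notice's list, if any, in one message to the sender of the notice. There they are kept with the job's waiting request. Messages for a job that is no longer present are ignored.

\item[Promotion.] Suppose that an unpledged request of level $\ell$ waits for thread $\ell$, and that an offer has arrived for a tenure in its list with thread number $\ell$. Then the request gets level $\ell-1$ and moves to the queue of thread $\ell-1$ on the same server.
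\end{description}

The level $L(c)$ of a job $c$ is that of its pending request or, if there is none, that of its top frame. Two facts follow directly from the rules.
\begin{enumerate}
\item[(F1)] Levels never increase from the bottom of a stack to its top. A job that holds thread $j$ therefore has level at most $j$.
\item[(F2)] A request is promoted at most once. Indeed, if it was sent with level $\ell$, all tenures in its list have thread numbers at least $\ell$.
\end{enumerate}

\section{Instrument control with small thread pools}

\subsection{Thread usage}

The promotion rule would fail if it produced level $0$. The following invariant excludes this.

\begin{lemma}\label{weight}
Whenever a job $c$ has finite level, there is a set $U$ of servers, whose base threads are held by distinct jobs, with
\[
2^{-L(c)}=\sum_{X\in U}2^{-T_X}.
\]
\end{lemma}

\begin{proof}
Along the stack of $c$, the level can drop for two reasons only. Either a request was promoted, or a request of level greater than $T_X$ was admitted to the base thread of $X$. Let $a(c)$ be the server of the topmost frame of the second kind, which exists because $L(c)$ is finite. The job $c$ holds the base thread of $a(c)$. Above this frame there is exactly one promotion from each level $j$ with $L(c)<j\le T_{a(c)}$.

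The promotion from $j$ used an offer for a tenure of a thread numbered $j$. This tenure belongs to a lower frame of $c$, so it has not ended. The request pledged in it can have been neither admitted nor promoted. Hence that request is still waiting, and its job has level $j$. Call this job a \emph{supporter} of $c$.

A job waits in only one queue, so it supports at most one job. Supporters have larger levels than the job they support. Thus $c$, its supporters, their supporters and so on form a finite tree $S$. The identity
\[
2^{-L(c)}=2^{-T_{a(c)}}+\sum_{j=L(c)+1}^{T_{a(c)}}2^{-j}
\]
and induction from the leaves give $2^{-L(c)}=\sum_{p\in S}2^{-T_{a(p)}}$. The servers $a(p)$ are distinct, because a base thread has only one holder. They form the set $U$.
\end{proof}

The proof also applies just after a promotion that would produce level $0$. Since $|U|\le m$, condition (\ref{kraft}) rules out such a promotion.

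If all pools have size $T$, then (\ref{kraft}) is equivalent to $T\ge1+\lfloor\log_2\min(m,n)\rfloor$. Moreover, the first frame then has level $T$, and by (F2) each further call lowers the level by at most one. Level $0$ is therefore also excluded when $T\ge d$.

\subsection{Completion of jobs}

\begin{lemma}\label{live}
If level $0$ is never produced, the protocol is independent.
\end{lemma}

\begin{proof}
Let $H$ be closed, let no job of $H$ stop, and suppose that one of them is never completed. It makes finitely many calls, so by (F2) it finally stays in one queue for ever. As the queue is first-in first-out, its thread has a last tenure, which never ends. The holder is again a job of $H$ that is never completed.

There are finitely many threads, so repeating the argument yields a cycle $c_1,\dots,c_k,c_{k+1}=c_1$. Here $c_i$ waits for ever for a thread numbered $j_i$, which $c_{i+1}$ holds for ever. We have $k\ge2$, because no job queues at a server where it holds a thread. By (F1) and the admission rule,
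\[
L(c_{i+1})\le j_i\le L(c_i).
\]
All these numbers are therefore equal to one value $\ell$.

Let $c$ be the job with the largest identifier on the cycle. Its predecessor has a smaller identifier and level $\ell$, and it waits for a thread numbered $\ell$ that $c$ holds. So an offer is made in this tenure, and the tenure is in the list of the last request of $c$. The home of $c$ eventually has both the offer and the notice for that request, and it forwards the offer to the server where $c$ waits.

The request of $c$ cannot be pledged in the final tenure of its successor, whose identifier is smaller. Any earlier pledge has been removed. Hence the request is promoted and leaves its queue, a contradiction.
\end{proof}

This proves that the conditions of Theorem~\ref{main} are sufficient.

\subsection{Minimal pool size}

For later use we allow an undirected \emph{wiring graph} on the servers, and calls between different servers only along its edges. In Theorem~\ref{main} the graph is complete. A \emph{nest of level} $\ell\ge0$ is either
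\begin{itemize}
\item a single server $X$ with $T_X\le\ell$, or
\item a connected set of servers that contains two disjoint nests of level $\ell+1$.
\end{itemize}

\begin{lemma}\label{nest}
Let $N$ be a nest of level $\ell$ to which no request has yet been sent. Under any independent scheduler one can reach a state in which some server of $N$ is in use and has fewer than $\ell$ free threads. This takes at most $|N|$ new jobs, which stay inside $N$, while the older jobs neither call nor return. In particular, no independent scheduler exists if there is a nest of level $0$.
\end{lemma}

\begin{proof}
We use induction on $|N|$. The scheduler does not know future calls, so we may cut an execution at any moment and continue it differently.

If $N$ is a single server, start a job there that is to return at once. The set $N$ is closed, so the job is admitted. Cut the execution at that moment.

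Otherwise, let $A,B\subset N$ be disjoint nests of level $\ell+1$. Apply the lemma first to $A$ and then to $B$. The jobs in $A$ release nothing during the second step. We obtain servers $X\in A$ and $Y\in B$ that are in use and have at most $\ell$ free threads each. No job holds threads on both.

Continue as follows. Each present holder of a thread of $X$ finishes the calls above its topmost frame at $X$. From that frame it proceeds by nested calls along a path in $N$ to its target $Y$, and then it returns all the way. The present holders of $Y$ do the same with target $X$. All other jobs in $N$ return as soon as they can.

The set $N$ is closed, so all these jobs are completed. Consider the first moment at which one of the holders is admitted at its target. Until then, none of them has released its thread at $X$ or $Y$. The target therefore now has fewer than $\ell$ free threads.
\end{proof}

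Suppose that (\ref{kraft}) fails for $U$. Regard each $X\in U$ as a nest of level $T_X$, and merge two nests of equal level $\ell\ge1$ into one of level $\ell-1$ for as long as possible. The sum of $2^{-\ell}$ over the current nests does not change. If level $0$ never appeared, the final levels would be distinct positive integers, and the sum would be less than $1$. So $U$ contains a nest of level $0$. Lemma~\ref{nest} uses at most $m$ jobs on it, which proves necessity in (a).

If the condition in (b) fails, then $2^T\le\min(m,n)$ and $T+1\le d$. Merging $2^T$ servers in $T$ rounds gives a nest of level $0$. In the complete graph each path in the proof of Lemma~\ref{nest} is a single call. Each round thus adds at most one to the depth, which stays at most $T+1$. This proves necessity in (b).

In these executions no stack contains a server twice. They also need no cycle among the devices. It suffices to arrange the devices in layers, with one device per layer on each server, and to let each device call those of the next layer.

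\subsection{Control messages}

Call a request \emph{blocked} if it is not admitted on arrival. Each blocked request causes one notice. At most one offer is made per tenure, and its queue then stays nonempty until the tenure ends. Charge the offer to the request admitted at that end, or to the pledged request if the tenure never ends. Only blocked requests are charged, and each at most once.

Finally, each notice or offer causes at most one forwarding message. The total is at most four messages per blocked request, and there are none if nothing blocks. This completes the proof of Theorem~\ref{main}.

These messages cannot be dropped. Call a scheduler \emph{silent} if it sends only requests and replies, and if each dispatcher acts deterministically on the history of its own server. The requests and replies may carry any data.

\begin{theorem}\label{silent}
Let $n\ge4\cdot m!$, with no bound on the depth. Suppose that a silent scheduler completes all jobs whenever there are at most $m$ and none stops. Then some server has at least $m$ threads.
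\end{theorem}

\begin{proof}
Suppose that all jobs are running. A request to an unused server must then be admitted without any further event at that server, since the other jobs may all return without touching it. In this way we start $m$ jobs on $m$ different servers.

Put $N_1=1$ and $N_{k+1}=(k+1)(N_k+1)$. We claim that, from any state in which all jobs are running, any $k$ of them can be made to hold threads on a common server. This takes only calls by these $k$ jobs to at most $N_k$ unused servers, and all jobs are running again at the end. The case $k=1$ was just shown.

Given $k+1$ jobs, apply the claim for each $i$ to the jobs other than $i$, with new servers each time. This gives a server $X_i$ held by exactly these $k$ jobs. Then let every job call one more unused server of its own.

Consider the continuation in which each job $i$ calls $X_i$ and afterwards returns, while all remaining jobs return. One of the $k+1$ requests must be admitted. Let the first be that of job $i$. Its arrival is the only event that $X_i$ has seen in this continuation. If job $i$ alone makes its call, it sends the same request, and $X_i$ has the same history. So $X_i$ admits it and is then held by all $k+1$ jobs.

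As $N_m=m!\sum_{j<m}1/j!<e\cdot m!$, we have used fewer than $4\cdot m!$ servers.
\end{proof}

Clearly $m$ threads always suffice. For arbitrarily large and deep systems, four control messages per blocked request thus reduce the exact requirement from $m$ threads to $1+\lfloor\log_2m\rfloor$.

\subsection{Restricted wiring}

If only certain pairs of servers call each other, smaller pools may do. Nests remain the only obstruction.

\begin{theorem}\label{wiring}
For any undirected wiring graph and any pool sizes, with no bound on the number or depth of jobs, an independent scheduler exists if and only if there is no nest of level $0$.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{nest}. For sufficiency we extend the protocol, at the price of more messages. The dispatcher of each server $Z$ keeps a first-in first-out lock $(Z,j)$ for every $j<T_Z$.

Every frame and request of finite level carries a set of servers, its \emph{core}. Cores are passed on like levels, and a frame whose level is lowered on admission at $X$ gets the core $\{X\}$. An offer also reports the core of the pledging job $p$ and the servers on its stack.

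When the promotion rule applies to a job $c$ at level $\ell$, its request leaves the queue. Let $K$ be the union of the cores and stacks of $c$ and $p$. The locks $(Z,\ell-1)$, $Z\in K$, are obtained one by one in a fixed order of the servers. Only then does the request get level $\ell-1$ and core $K$ and join its new queue. The locks are released when its frame returns.

By (F1), the servers on the stack of a job of level $\ell$ have at least $\ell$ threads. By induction the same holds for its core. A core obtained by promotion to level $\ell$ therefore contains only servers with more than $\ell$ threads.

It follows that two jobs of equal level $\ell$ have disjoint cores. If both cores come from promotions, the locks ensure this. If neither does, each is a server whose base thread the job holds. In the mixed case, the single server has exactly $\ell$ threads and so lies outside the other core.

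We now see by induction that the core of a job of level $\ell$ is a nest of level $\ell$. Each core meets the stack of its job, and $p$ waits at a server on the stack of $c$. Hence $K$ is connected. It contains two disjoint nests of level $\ell$, so it is a nest of level $\ell-1$. Level $0$ is therefore never produced.

It remains to repeat the proof of Lemma~\ref{live}. Until the promoted frame returns, every server of $K$ is on the stack of $c$ or of a job tied to $c$ by a chain of pledges. Consecutive jobs in such a chain meet at a server. So if a job of a closed set waits for a lock $(Z,\ell-1)$ that is never released, the holder belongs to the same closed set.

This holder either waits for a later lock with the same index or has level at most $\ell-1$. We again obtain a cycle of waiting jobs along which the levels cannot increase, and so are equal. If one job on the cycle waited for a lock, all would, each for a later lock than its predecessor. That is impossible. All of them thus wait for threads, and the rest of the proof of Lemma~\ref{live} applies.
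\end{proof}

For example, if the wiring is a tree with $h$ tiers, $h$ threads per server suffice. Of two disjoint subnests, one avoids the top server of the nest. Induction then shows that a nest with its top in tier $i\ge1$ has level at least $i$. For one-way connections the condition of Theorem~\ref{wiring} is still sufficient, but we have not determined the exact one.

\subsection{Use and limits}

By Theorem~\ref{main}, two threads per server are enough for three simultaneous commands, and three threads for seven, whatever the size of the instrument. Four threads are enough for any number of commands on fifteen servers.

An instrument can also grow without any change to its existing servers. Give the $i$th server $2\lfloor\log_2i\rfloor+1$ threads, the word length of Elias's code \cite{Elias}. Every finite sum in (\ref{kraft}) is then less than $1$. If a server has threads beyond its $T_X$, it may give them to any arriving request, which keeps its level. The proofs of Lemmas~\ref{weight} and~\ref{live} are unchanged.

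A frame may lock a piece of hardware, provided that it makes no calls while holding the lock. If logical devices stay locked during their nested calls, no logarithmic bound is possible. Take a chain of devices $b_1,a_1,\dots,b_k,a_k$, with all $a_i$ on one server and each $b_i$ on a server of its own. Start job $i$ at $b_i$. For $i=1,\dots,k$ in turn, let job $i$ call $a_i$, and from there $b_{i+1}$ if $i<k$. The earlier jobs cannot move until job $i$ leaves $b_i$. Its call to $a_i$ must therefore be admitted, and $k$ threads are needed.

\end{document}
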